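\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\eps{\epsilon}
\def\p{\varphi}

\begin{document}

\title{A short construction of the flow of the interface SDE\\ on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interface SDE on a star graph with $N\ge 2$ rays is driven on each ray by a separate white noise. Hajri and Raimond showed that its solution is unique in law, is a Walsh Brownian motion, and is strong exactly when $N=2$. They also showed that it generates a coalescing stochastic flow of mappings, unique in law, which is a Wiener solution exactly when $N=2$.

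We give a short proof of these results. The main observation is that a small power of a quadratic polynomial in two solutions is a supermartingale until they meet. This gives coalescence, and a continuity estimate from which the flow is built directly. The proof uses neither obliquely reflected Brownian motion, nor Tsirelson's theorem, nor a general existence theorem for flows.
\end{abstract}

\section{Introduction}

Let $W^1$ and $W^2$ be independent Brownian motions. The equation
\begin{equation}\label{line}
dX_t=1_{\{X_t>0\}}dW^1_t+1_{\{X_t\le 0\}}dW^2_t
\end{equation}
is a form of the perturbed Tanaka equation. Prokaj \cite{P} established pathwise uniqueness for it, and Le Jan and Raimond \cite{LR2} showed that it generates a coalescing flow. Hajri and Raimond \cite{HR} replaced the two half-lines by the $N$ rays of a star graph and called the resulting equation the interface SDE, or (ISDE). They found that the coalescing flow exists for every $N$, although the solution ceases to be strong when $N\ge3$.

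The longest part of their proof concerns two solutions driven by the same noise. The pair is time-changed into a Brownian motion in a quadrant, with an oblique reflection whose angle changes at each crossing. One must then prove that this process reaches the corner, is continuous there, and accumulates a finite local time on the way. The flow is obtained from the existence theorem of \cite{LR1}, and the absence of strong solutions from Tsirelson's theorem on Brownian filtrations \cite{T}. Reflected Brownian motion in a quadrant is also the tool used in \cite{CHK} for a correlated version of \eqref{line}.

Here we stay on the graph and apply It\^o's formula to explicit functions of the pair. Draw the rays in $\RR^N$ so that any two of them make the same slightly obtuse angle. Because the angle is obtuse, the Euclidean distance between two solutions fluctuates like a Bessel process of dimension less than $2$. Because it is only slightly obtuse, the push that one solution receives at the origin brings it closer to the other. Proposition \ref{two} turns this into a computation of a few lines, which replaces the whole study of the quadrant. Apart from standard stochastic calculus, the only result we quote is It\^o's formula for Walsh Brownian motion (Theorem \ref{FS}).

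Several ideas are borrowed. The construction of one solution, the stopping times of Lemma \ref{uniq} and the recovery of the noise from the flow come from \cite{HR}. Homogeneous test functions are classical for reflected Brownian motion \cite{VW}, and are used in \cite{HR} after the time change. The perturbation of the noise, the weighted distance and the factor $N-2$ in Section \ref{weighted} go back to \cite{T,BEKSY}; see also \cite{EY}. Hajri and Arnaudon \cite{HA} applied them to (ISDE) and observed that they also give pathwise uniqueness for $N=2$. Our contribution there is only a direct proof by It\^o's formula of the estimates needed. Finally, building a coalescing flow from countably many paths is an idea of Arratia; see \cite{FINR}, and \cite{RR} for graphs.

\paragraph{Stochastic flows.}
For a family $\p=(\p_{s,t})_{s\le t}$ of random mappings of a locally compact metric space $M$, let $\cF^\p_{s,t}$ be the $\sigma$-field generated by the $\p_{u,v}(x)$, for $s\le u\le v\le t$ and $x\in M$.

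\begin{definition}\label{sfm}
The family $\p$ is a stochastic flow of mappings (SFM) if $\p_{s,s}$ is the identity, $\p_{s,t}(x,\omega)$ is measurable in $(s,t,x,\omega)$, each $\p_{s,t}$ is $\mathcal B(M)\otimes\cF^\p_{s,t}$-measurable, and:
\begin{enumerate}
\item the law of $\p_{s,t}$ depends only on $t-s$;
\item the $\sigma$-fields $\cF^\p_{s,t}$ of non-overlapping intervals are independent;
\item $\p_{s,u}(x)=\p_{t,u}(\p_{s,t}(x))$ a.s., for each $x$ and each $s\le t\le u$;
\item $\p_{s,t}(x)$ is continuous in probability in $(s,t,x)$;
\item $\p_{s,t}(x)\to\infty$ in probability as $x\to\infty$, for each $s\le t$.
\end{enumerate}
\end{definition}

This is the definition of \cite{HR}, where we have spelled out the measurability that allows independent random mappings to be composed. (In \cite{LR1}, measurable presentations serve this purpose.) It gives the usual Markov property. Let $P^{(n)}_h(y,\cdot)$ be the law of $(\p_{0,h}(y_k))_{k\le n}$. Then, for $s_1,\dots,s_n\le t\le u$,
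\begin{equation}\label{markov}
\text{given $\cF^\p_{-\infty,t}$, the law of $(\p_{s_k,u}(x_k))_{k\le n}$ is }
P^{(n)}_{u-t}\big((\p_{s_k,t}(x_k))_{k\le n},\cdot\big).
\end{equation}

\section{Main results}

\subsection{Walsh Brownian motion on a star graph}

Fix $N\ge2$ and positive numbers $p_1,\dots,p_N$ with sum $1$. We realize the star graph $G$ as the union of the nonnegative coordinate half-axes $E_1,\dots,E_N$ of $\RR^N$. A point $x\in G$ has coordinates $x^1,\dots,x^N$, and
$$|x|=\sum_k x^k,\qquad d(x,y)=\sum_k|x^k-y^k|.$$
Let $e_i(r)$ be the point of $E_i$ at distance $r$ from $0$, and let $E_i^*=E_i\setminus\{0\}$. Walsh Brownian motion (WBM) is the diffusion on $G$ obtained by placing the excursions of a reflecting Brownian motion on independent rays, $E_i$ being chosen with probability $p_i$ \cite{BPY}.

Let $C^2_b(G^*)$ consist of the continuous $f:G\to\RR$ such that each $f\circ e_i$ is $C^2$ on $]0,\infty[$, with first and second derivatives that are bounded and have limits at $0$. Away from $0$, $f'$ and $f''$ denote these derivatives. At the origin, put
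$$f'(0)=\sum_ip_i(f\circ e_i)'(0+),\qquad f''(0)=\sum_ip_i(f\circ e_i)''(0+).$$
Finally, let $\cD=\{f\in C^2_b(G^*):f'(0)=0\}$.

\subsection{The interface SDE}

\begin{definition}
Let $W$ be an $(\cF_t)$-Brownian motion in $\RR^N$ and $X$ a continuous adapted process on $G$. The pair $(X,W)$ solves (ISDE) if, for every $f\in\cD$,
\begin{equation}\label{isde}
f(X_t)=f(X_0)+\sum_{i=1}^N\int_0^t(1_{E_i}f')(X_s)\,dW^i_s+\frac12\int_0^tf''(X_s)\,ds.
\end{equation}
The solution is strong if $X$ is adapted to the completed filtration of $W$.
\end{definition}

Three standard facts will be used without comment. As long as $X$ is adapted to a filtration in which $W$ is Brownian, \eqref{isde} is a property of the law of $(X,W)$. A solution shifted at a stopping time $T$, and conditioned on an event of $\cF_T$ on which $T<\infty$, is a solution. If two solutions with the same $W$ agree at a stopping time, one may switch from one to the other at that time.

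\begin{theorem}[{\cite[Theorem 2.3]{HR}}]\label{A}
Let $x\in G$.
\begin{itemize}
\item[(i)] (ISDE) has a solution with $X_0=x$. The law $\mu_x$ of $(X,W)$ is unique, and $X$ is a WBM.
\item[(ii)] This solution is strong if and only if $N=2$.
\end{itemize}
\end{theorem}

\subsection{Flows solving (ISDE)}

We represent $N$ independent white noises by the increments of a two-sided Brownian motion $W$ in $\RR^N$. The increments within $[s,t]$ generate $\cF^W_{s,t}$. A \emph{solution from $(s,x)$} is a process $(X_t)_{t\ge s}$ with $X_s=x$ such that $(X_{s+\cdot},W_{s+\cdot}-W_s)$ solves (ISDE).

\begin{definition}
An SFM $\p$ on $G$ solves (ISDE) with noise $W$ if each $\p_{s,\cdot}(x)$ is a solution from $(s,x)$, in the filtration generated by $\p$ and $W$ after time $s$. It is a Wiener solution if $\cF^\p_{s,t}\subset\cF^W_{s,t}$ up to null sets, for all $s\le t$.
\end{definition}

Trajectories are taken in their continuous versions. These exist as soon as \eqref{isde} holds a.s.\ for each $t$, because the functions $x\mapsto x^k-p_k|x|$ belong to $\cD$ and embed $G$ as a closed subset of $\RR^N$.

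\begin{theorem}[{\cite[Theorem 2.5]{HR}}]\label{B}
\leavevmode
\begin{itemize}
\item[(i)] There is an SFM $\p$ solving (ISDE), and the law of $(\p,W)$ is unique.
\item[(ii)] For all $s\in\RR$ and $x,y\in G$, the paths $\p_{s,\cdot}(x)$ and $\p_{s,\cdot}(y)$ a.s.\ meet in finite time.
\item[(iii)] $\p$ is a Wiener solution if and only if $N=2$.
\end{itemize}
\end{theorem}

\subsection{Outline of content}
Section \ref{pair} contains the estimates on pairs of paths. Theorem \ref{A} is proved in Section \ref{proofA} and Theorem \ref{B} in Section \ref{proofB}.

\section{Two Walsh Brownian motions with correlated noises}\label{pair}

\subsection{It\^o's formula for the pair}

In this section, $X$ is a continuous adapted process on $G$ that spends no time at $0$ and satisfies
\begin{equation}\label{coord}
dX^k_t=1_{\{X_t\in E_k^*\}}dW^k_t+p_k\,dL^X_t,\qquad 1\le k\le N,
\end{equation}
where $L^X$ is continuous, nondecreasing, starts from $0$ and grows only when $X=0$. Section \ref{proofAi}, which does not depend on the present one, shows that every solution of (ISDE) has this form.

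Summing over $k$ gives $|X|=|X_0|+B+L^X$ with $B$ a Brownian motion. Thus $|X|$ is a reflecting Brownian motion and $L^X_\infty=\infty$ a.s. By Skorokhod's lemma, $L^X_t-L^X_s\le\max_{s\le u\le t}(B_s-B_u)$, so \eqref{coord} yields
\begin{equation}\label{moment}
\EE[d(X_s,X_t)]\le(N+1)\sqrt{t-s}.
\end{equation}

Let $Y$ be a second such process in the same filtration, driven by a Brownian motion $W'$ with $\langle W^k,W'^l\rangle_t=\rho t\,1_{\{k=l\}}$ for some $\rho\in[0,1]$. For almost every time, there are $i$ and $j$ with $X\in E_i^*$ and $Y\in E_j^*$. We write
$$u=|X|,\qquad v=|Y|,\qquad r=\rho\,1_{\{i=j\}}.$$
If $H$ is $C^2$ on an open subset of $\RR^{2N}$ containing the path of $(X,Y)$, It\^o's formula reads
\begin{equation}\label{ito}
\begin{split}
dH(X,Y)={}&H_u\,dW^i+H_v\,dW'^j+\tfrac12\big(H_{uu}+H_{vv}+2rH_{uv}\big)\,dt\\
&+\sum_kp_k\,\partial_{x^k}H(0,Y)\,dL^X+\sum_kp_k\,\partial_{y^k}H(X,0)\,dL^Y.
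\end{split}
\end{equation}
Here the subscripts $u$ and $v$ stand for $\partial_{x^i}$ and $\partial_{y^j}$. Every derivative in \eqref{ito} can be computed from the restrictions of $H$ to the quadrants $E_k\times E_l$. We call the last two terms the boundary terms.

\subsection{The two paths meet}

Set $c=\min_ip_i$ and $\alpha=c^2/(1+c^2)$, so that $0<\alpha<1/2$.

\begin{proposition}\label{two}
Suppose that $W'=W$ and $\EE[d(X_0,Y_0)]<\infty$. Let $\tau=\inf\{t\ge0:X_t=Y_t\}$. Then $\tau<\infty$ a.s., and for every $\eps>0$,
\begin{equation}\label{holder}
\PP\Big(\sup_{t\le\tau}d(X_t,Y_t)>\eps\Big)\le2\left(\frac{\EE[d(X_0,Y_0)]}{\eps}\right)^{2\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the polynomial $Q(x,y)=|x|^2+|y|^2+2c|x||y|-2(1+c)\sum_kx^ky^k$. On $E_i\times E_j$,
$$Q=(u-v)^2\quad\text{if }i=j,\qquad\qquad Q=u^2+v^2+2cuv\quad\text{if }i\ne j.$$
In particular $d^2/2\le Q\le d^2$ on $G\times G$. We apply \eqref{ito} to $H=Q^\alpha$ before time $\tau$.

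If $i=j$, then $r=1$ and $H$ is a function of $u-v$, so the $dt$ term vanishes. If $i\ne j$, then $r=0$, $Q_{uu}+Q_{vv}=4$ and
$$Q_u^2+Q_v^2=4(1+c^2)(u^2+v^2)+16cuv\ge4(1+c^2)Q=\frac{4Q}{1-\alpha}.$$
Hence
$$H_{uu}+H_{vv}=\alpha Q^{\alpha-2}\big(4Q-(1-\alpha)(Q_u^2+Q_v^2)\big)\le0.$$
When $X=0$ and $Y=e_j(v)$, we have $Q=v^2$ and
$$\sum_kp_k\,\partial_{x^k}Q=2v\big(c(1-p_j)-p_j\big)\le-2c^2v.$$
By symmetry, the other boundary term is also nonpositive. Writing $Q_t=Q(X_t,Y_t)$, we conclude that
$$Q_t^\alpha+2\alpha c^2\int_0^tQ_s^{\alpha-1/2}\,dL^X_s,$$
stopped when $Q_t\le1/n$, is a nonnegative local supermartingale, hence a supermartingale. By Jensen's inequality, its initial mean is at most $\EE[d(X_0,Y_0)]^{2\alpha}$.

Let $n\to\infty$. The maximal inequality gives \eqref{holder}, and monotone convergence gives
$$\int_0^\tau Q_s^{\alpha-1/2}\,dL^X_s<\infty\quad\text{a.s.}$$
By \eqref{holder}, $Q$ is a.s.\ bounded on $[0,\tau[$. Since $\alpha<1/2$, the integrand is bounded away from $0$, and so $L^X_\tau<\infty$. As $L^X_\infty=\infty$, this forces $\tau<\infty$.
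\end{proof}

\subsection{The weighted distance}\label{weighted}

Let $\delta(x,y)=\sum_k|x^k-y^k|/p_k$ and $\delta_t=\delta(X_t,Y_t)$.

\begin{proposition}\label{dich}
Suppose that $X_0=Y_0=x\in G$.
\begin{itemize}
\item[(i)] If $N=2$ and $\rho=1$, then $X=Y$ a.s.
\item[(ii)] If $\rho<1$, then $\EE[\delta_t]\ge2(N-2)\,\EE[L^X_t]$ for all $t$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply \eqref{ito} to three functions. Each has bounded first derivatives on the quadrants, so the stochastic integrals have mean zero.

First take $H=(|x|^2+|y|^2+\eps)^{1/2}$. The boundary terms vanish, and
$$H_{uu}+H_{vv}+2rH_{uv}=\frac2H-\frac{u^2+v^2+2ruv}{H^3}\ge\frac{1-r}{H}.$$
Taking expectations and letting $\eps\downarrow0$, we obtain
\begin{equation}\label{inv}
\EE\int_0^t\frac{1-r_s}{u_s+v_s}\,ds<\infty.
\end{equation}

Next take $H=(\delta^2+\eps)^{1/2}$. This is allowed because, on $G\times G$, $\delta^2$ equals the polynomial $\big(\sum_k(x^k+y^k)/p_k\big)^2-4\sum_kx^ky^k/p_k^2$. On $E_i\times E_j$, $\delta$ equals $u/p_i+v/p_j$ if $i\ne j$, and $|u-v|/p_i$ if $i=j$. So at $(0,e_j(v))$, the quantity $p_k\,\partial_{x^k}H$ equals $\delta/H$ for $k\neq j$ and $-\delta/H$ for $k=j$. Therefore
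\begin{equation}\label{key}
\EE[H_t]=\sqrt\eps+(N-2)\,\EE\int_0^t\frac{\delta_s}{H_s}\,d(L^X_s+L^Y_s)+\frac12\,\EE\int_0^t\frac{\eps\,\sigma_s^2}{H_s^3}\,ds,
\end{equation}
where $H_t=H(X_t,Y_t)$, and $\sigma^2$ equals $p_i^{-2}+p_j^{-2}$ if $i\ne j$ and $2(1-\rho)p_i^{-2}$ if $i=j$.

In case (i), the last integrand is zero when $i=j$. When $i\ne j$, we have $r=0$ and $\delta\ge u+v$, so it is at most $2c^{-2}/(u+v)$ and tends to $0$ with $\eps$. By \eqref{inv} and dominated convergence, $\EE[\delta_t]=0$. This proves (i).

In case (ii), let $S=u+v$. At the times charged by $dL^X+dL^Y$, one of the two points is at $0$, so $\delta>0$ is equivalent to $S>0$. Dropping the last term of \eqref{key} and letting $\eps\downarrow0$ gives
$$\EE[\delta_t]\ge(N-2)\,\EE\int_0^t1_{\{S_s>0\}}\,d(L^X_s+L^Y_s).$$
To compute the right side, take $H=((|x|+|y|)^2+\eps)^{1/2}$. The boundary terms add up to $(S/H)\,d(L^X+L^Y)$. The $dt$ coefficient is $(1+r)\eps/H^3$, which is at most $2/S$ and tends to $0$ with $\eps$. Since $1-r\ge1-\rho>0$, \eqref{inv} again allows dominated convergence, and
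$$\EE\int_0^t1_{\{S_s>0\}}\,d(L^X_s+L^Y_s)=\EE[S_t-S_0]=2\,\EE[L^X_t].\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{Proof of Theorem \ref{A} (i)}\label{proofAi}

We prove (i) for an arbitrary initial law.

\begin{theorem}[{Freidlin--Sheu \cite{FS}; see also \cite[Theorem 3]{H}}]\label{FS}
Let $X$ be a WBM, and write $|X|=|X_0|+B+L$, where $B$ is a Brownian motion and $L$ is the local time of $|X|$ at $0$. For every $f\in C^2_b(G^*)$,
$$df(X_t)=f'(X_t)\,dB_t+\tfrac12f''(X_t)\,dt+f'(0)\,dL_t.$$
\end{theorem}

\subsubsection{Construction of a solution}
Take a WBM $X$ and an independent Brownian motion $V$ in $\RR^N$, and set
$$dW^i=1_{\{X\in E_i^*\}}dB+1_{\{X\notin E_i^*\}}dV^i.$$
By L\'evy's characterization, $W$ is a Brownian motion in $\RR^N$. Theorem \ref{FS} gives \eqref{isde} when $f\in\cD$, and gives \eqref{coord} when $f(x)=x^k$. Once uniqueness in law is proved, it follows that every solution is a WBM satisfying \eqref{coord}.

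\subsubsection{Uniqueness in law}
Let $(X,W)$ be any solution. Apply \eqref{isde} to $f(x)=h(|x|)$, where $h(0)=h'(0)=0$ and $h''(z)=e^{-z/\eps}$. Since $0\le h'\le\eps$, the integral $\int_0^tf''(X_s)ds$ tends to $0$ in probability as $\eps\to0$. It dominates the time spent at $0$ before $t$, which is therefore zero.

Fix $\xi\in\RR^N$, $\lambda>0$ and a bounded continuous function $g$ on $G$. For each $i$, the equation
$$\tfrac12h''+\xi_ih'-\lambda h=-g\circ e_i\quad\text{on }[0,\infty[$$
has characteristic roots of opposite signs. It thus has a solution $h_i$ with $h_i(0)=0$ and with $h_i$, $h_i'$, $h_i''$ bounded. If $-\kappa_i$ is the negative root, put
$$f(e_i(z))=h_i(z)+Ce^{-\kappa_iz},\qquad C=\frac{\sum_ip_ih_i'(0)}{\sum_ip_i\kappa_i}.$$
Then $f$ is bounded, belongs to $\cD$, and satisfies $\frac12f''+\xi_if'-\lambda f=-g$ on $E_i^*$.

Fix $s\ge0$ and let $Z_t=\exp\big(\xi\cdot(W_{s+t}-W_s)-\frac t2\sum_i\xi_i^2\big)$. By \eqref{isde} and integration by parts,
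$$e^{-\lambda t}Z_tf(X_{s+t})+\int_0^te^{-\lambda a}Z_a\,g(X_{s+a})\,da$$
is a martingale. Hence, for $A\in\cF_s$,
$$\int_0^\infty e^{-\lambda t}\,\EE\big[1_AZ_t\,g(X_{s+t})\big]\,dt=\EE\big[1_Af(X_s)\big].$$
The expectation on the left is bounded and continuous in $t$, and $f$ does not depend on the solution. Inverting the Laplace transforms in $\lambda$ and in $\xi$, we see that the law of $X_s$ on $A$ determines the law of $(X_{s+t},W_{s+t}-W_s)$ on $A$. By induction, the law of $X_0$ determines all finite-dimensional laws of $(X,W)$. \qed

\subsection{Proof of Theorem \ref{A} (ii)}

We use the coupling of Yamada and Watanabe \cite{YW}, in a form that will also serve for flows.

\begin{lemma}\label{yw}
Let $(s_k,x_k)$ be countably many points of $\RR\times G$. On some filtered probability space, there are a two-sided Brownian motion $W$ and solutions $Y^k$ from $(s_k,x_k)$, all driven by $W$, which are independent given $W$.
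\end{lemma}

\begin{proof}
Disintegrate $\mu_{x_k}$ with respect to its Brownian component. Given $W$, sample the $Y^k$ independently from these kernels, evaluated at $W_{s_k+\cdot}-W_{s_k}$. Let $\cF_t$ be generated by $\cF^W_{-\infty,t}$ and the paths $Y^k$ up to time $t$.

Under $\mu_{x_k}$, future increments of the noise are independent of the past of the pair. So if an event $A$ depends only on $Y^k$ up to time $t$, then $\PP(A\,|\,W)$ is $\cF^W_{-\infty,t}$-measurable. By conditional independence and a monotone class argument, the same holds for every $A\in\cF_t$. This means that the increments of $W$ after $t$ are independent of $\cF_t$, and so each $Y^k$ is a solution in $(\cF_t)$.
\end{proof}

\subsubsection{The case $N=2$}
Take two solutions from $(0,x)$ as in Lemma \ref{yw}. They coincide by Proposition \ref{dich} (i). As they are independent given $W$, they are functions of $W$. Thus $1_A=\PP(A\,|\,W)$ for every event $A$ depending on the solution up to time $t$, and we have just seen that this variable is measurable with respect to $W$ up to time $t$. The solution is strong.

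\subsubsection{The case $N\ge3$}
Suppose that $X=\Phi(W)$ is a strong solution started at $x$. Let $\widetilde W$ be an independent copy of $W$. For $\rho<1$, set $W'=\rho W+\sqrt{1-\rho^2}\,\widetilde W$ and $Y=\Phi(W')$. Both $(X,W)$ and $(Y,W')$ are solutions in the filtration of $(W,\widetilde W)$. By Proposition \ref{dich} (ii),
$$\EE[\delta(X_1,Y_1)]\ge2(N-2)\,\EE[L^X_1]>0,$$
and this lower bound does not depend on $\rho$.

On the other hand, $W'$ has the law of $W$ and converges to $W$ locally uniformly as $\rho\to1$. Approximating the coordinates of $X_1$ in $L^1$ by bounded continuous functionals of $W$, we get $\EE[\delta(X_1,Y_1)]\to0$. This is a contradiction. \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

\subsection{Non-separating families}

Consider countably many solutions $X^k$ from points $(s_k,x_k)$, in one filtration $(\cF_t)$ and driven by one $W$. (In this section, superscripts on $X$ label paths.) We call the family \emph{non-separating} if a.s.\ any two of its paths that agree at some time agree at all later times. For two paths of such a family, \eqref{holder} bounds the supremum of the distance over all future times.

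\begin{lemma}\label{uniq}
For any countable set of starting points there is a non-separating family, and its joint law with $W$ is unique. If all starting times are at least $s$, the family is independent of $\cF_s$.
\end{lemma}

\begin{proof}
\emph{Existence.} Take the $Y^k$ of Lemma \ref{yw} and set $X^1=Y^1$. Let $X^k$ follow $Y^k$ until it first meets one of $X^1,\dots,X^{k-1}$, and follow that path afterwards.

\emph{Uniqueness.} We may assume that there are $n<\infty$ paths. Fix $s\le\min_ks_k$. It suffices to show that the starting points determine the law of
$$\Xi=(W_{s+\cdot}-W_s,X^1,\dots,X^n).$$
Indeed, conditioning on an event of $\cF_s$ preserves the hypotheses, so $\Xi$ is then independent of $\cF_s$, and in particular of the earlier increments of $W$.

Let $T_0=s$. Let $T_{m+1}$ be the first time strictly after $T_m$ at which either a new path starts, or a path that was in $G\setminus\{0\}$ at time $T_m$ hits $0$. By \eqref{coord}, a path that is in $E_i^*$ at time $T_m$ follows the increments of $W^i$ until $T_{m+1}$. The paths that are at $0$ at time $T_m$, if any, coincide from then on. By Theorem \ref{A} (i), their common continuation and the increments of $W$ after $T_m$ have joint law $\mu_0$, given $\cF_{T_m}$. So the law of $\Xi$ up to $T_m$ determines its law up to $T_{m+1}$. By induction and continuity, the law of $\Xi$ up to $T_\infty=\lim_mT_m$ is determined.

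On $\{T_\infty<\infty\}$, only finitely many $T_m$ are starting times. Hence there are $k\ne l$ such that, for infinitely many $m$,
$$X^k_{T_m}=0,\qquad X^l_{T_m}\ne0,\qquad X^l_{T_{m+1}}=0.$$
These two paths have not met before $T_\infty$, since they cannot separate. By continuity, they meet at $0$ at time $T_\infty$. Now repeat the argument with $T_\infty$ in place of $T_0$. Each round that ends at a finite time merges a new pair, so after at most $\binom n2+1$ rounds the whole time axis is covered.
\end{proof}

\subsection{Construction of $\p$}

Let $\DD$ be the set of $(q,y)\in\RR\times G$ with $q$ and $|y|$ dyadic rationals. Take a non-separating family $(X^{q,y})_{(q,y)\in\DD}$, which we call the skeleton. For $s\in\RR$ and $x=e_i(z)$, put $[s]_n=2^{-n}\lceil2^ns\rceil$ and $[x]_n=e_i(2^{-n}\lfloor2^nz\rfloor)$. For $t\ge s$, define
\begin{equation}\label{defphi}
\p_{s,t}(x)=\lim_{n\to\infty}X^{[s]_n,[x]_n}_{t\vee[s]_n}
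\end{equation}
when the limit exists, and $\p_{s,t}(x)=x$ otherwise.

Then $\p_{s,s}(x)=x$, $\p$ is jointly measurable, and $\p_{q,\cdot}(y)=X^{q,y}$ for $(q,y)\in\DD$. Moreover, $\cF^\p_{s,t}$ is generated by the $X^{q,y}_u$ with $s\le q\le u\le t$, and $\p_{s,t}$ is $\mathcal B(G)\otimes\cF^\p_{s,t}$-measurable. This $\sigma$-field is contained in $\cF_t$ and, by Lemma \ref{uniq}, is independent of $\cF_s$. This proves property 2 of Definition \ref{sfm}.

\begin{lemma}\label{approx}
Let $(Y_t)_{t\ge s}$ be a solution driven by $W$, with $Y_s$ possibly random, which never separates from a skeleton path after meeting it. Then a.s.\ the paths in \eqref{defphi}, taken at $x=Y_s$, converge to $Y$ uniformly on $[s,\infty[$. In particular, a.s.\ $\p_{s,t}(Y_s)=Y_t$ for all $t\ge s$.
\end{lemma}

\begin{proof}
The point $[Y_s]_n$ is $\cF_s$-measurable and takes countably many values. So $Z^n=X^{[s]_n,[Y_s]_n}$ is a solution after time $[s]_n$, and it does not separate from $Y$ after meeting it. By \eqref{moment}, its mean distance to $Y$ at time $[s]_n$ is at most $(N+2)2^{-n/2}$. By \eqref{holder},
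$$\PP\Big(\sup_{t\ge[s]_n}d(Z^n_t,Y_t)>1/n\Big)\le2\big((N+2)\,n\,2^{-n/2}\big)^{2\alpha}.$$
The Borel--Cantelli lemma and the continuity of $Y$ at $s$ finish the proof.
\end{proof}

Now add finitely many points to $\DD$ and take a non-separating family indexed by the larger set. By Lemma \ref{uniq}, this does not change the joint law of the skeleton and $W$. By Lemma \ref{approx}, a.s.\ $\p_{s,\cdot}(x)=X^{s,x}$ for each added point $(s,x)$. Since $\p$ is a fixed measurable function of the skeleton, we may check any property that involves finitely many starting points in this larger family.

In particular, any finitely many trajectories $\p_{s,\cdot}(x)$, which are adapted by construction, form a non-separating family of solutions. The remaining properties of Definition \ref{sfm} follow.
\begin{itemize}
\item Property 1 is a consequence of the uniqueness in Lemma \ref{uniq}.
\item Property 3 is Lemma \ref{approx}, applied to the restriction of $X^{s,x}$ to $[t,\infty[$.
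\item For property 4, suppose that $s\le s'$ and write $X=X^{s,x}$, $X'=X^{s',x'}$. Then
$$d(X_t,X'_{t'})\le d(X_t,X_{t'})+\sup_{u\ge s'}d(X_u,X'_u).$$
The first term is controlled by \eqref{moment}. The second is controlled by \eqref{holder}, because $\EE[d(X_{s'},x')]\le d(x,x')+(N+1)\sqrt{s'-s}$.
\item Property 5 follows from \eqref{moment}.
\end{itemize}
Thus $\p$ is an SFM solving (ISDE).

\subsection{Uniqueness in law}

Let $(\p,W)$ be any SFM solution. We first check that $X=\p_{s,\cdot}(x)$ and $Y=\p_{s,\cdot}(y)$ do not separate after their first meeting time $\tau$, which is finite by Proposition \ref{two}. For $h>0$, the function
$$g_h(a,b)=\EE\big[1\wedge d(\p_{0,h}(a),\p_{0,h}(b))\big]$$
vanishes on the diagonal and is continuous by property 4. The stopping time $[\tau]_n$ takes countably many values, so \eqref{markov} gives
$$\EE\big[1\wedge d(X_{[\tau]_n+h},Y_{[\tau]_n+h})\big]=\EE\big[g_h(X_{[\tau]_n},Y_{[\tau]_n})\big].$$
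Letting $n\to\infty$, we get $X_{\tau+h}=Y_{\tau+h}$ a.s. By continuity, this holds for all $h$ simultaneously.

Hence $(\p_{0,\cdot}(x_k))_{k\le n}$ is a non-separating family, and Lemma \ref{uniq} determines the kernels $P^{(n)}_h$. By \eqref{markov}, these determine the law of $\p$. Finally, \eqref{coord} shows that $|\p_{s,t}(e_i(z))|-z$ converges in probability to $W^i_t-W^i_s$ as $z\to\infty$. So the law of $(\p,W)$ is determined as well, and (i) is proved.

\subsection{Coalescence and the Wiener property}

Assertion (ii) is contained in Proposition \ref{two}. If $N=2$, each trajectory $\p_{s,\cdot}(x)$ is a strong solution by Theorem \ref{A} (ii), so $\p$ is a Wiener solution. Conversely, if $\p$ is a Wiener solution, then $\p_{0,\cdot}(0)$ is a strong solution, and $N=2$ by the same theorem. This proves (iii). \qed

\section{Final remarks}

The proof also gives a quantitative form of the continuity of the flow: for all $x,y\in G$ and $\eps>0$,
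$$\PP\Big(\sup_{t\ge s}d(\p_{s,t}(x),\p_{s,t}(y))>\eps\Big)\le2\big(d(x,y)/\eps\big)^{2\alpha}.$$

In \cite{HR}, Theorems \ref{A} and \ref{B} are the starting point for further statements on flows of kernels and on finite metric graphs. We have not reproved those deductions. The exact laws computed there for obliquely reflected Brownian motion are separate results, and are not needed here.

\end{document}
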